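\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand\R{\mathbb R}
\newcommand\F{\mathcal F}
\newcommand\e{\varepsilon}

\begin{document}

\title[A sharp Fountain Theorem]{A sharp Fountain Theorem for lower semicontinuous functionals and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact group act isometrically on a Banach space that is a closed sum of finite dimensional invariant subspaces. We determine exactly when the Fountain Theorem holds for this action. Three conditions on the fixed point spaces of subgroups define a class of degenerate actions. For every other action we prove the Fountain Theorem and its dual, under the Cerami condition, for sums of a locally Lipschitz and a convex lower semicontinuous functional. For every degenerate action we construct an invariant functional, smooth in Hilbert spaces, that has the fountain geometry, satisfies the Palais--Smale condition and has no nonzero critical point. In particular, the classical admissibility hypothesis is necessary as well as sufficient.
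\end{abstract}

\maketitle

\section{Introduction}

The Fountain Theorem of Bartsch \cite{B1} (see also \cite[Theorem 3.6]{W}) gives an unbounded sequence of critical values for a $C^1$ functional invariant under a compact group $G$. Its dual, due to Bartsch and Willem \cite{BW}, gives negative critical values tending to zero. In both theorems the space is a closed sum $X=\overline{\bigoplus_j X_j}$ of copies of one finite dimensional representation. That representation must be \emph{admissible}, that is, satisfy a Borsuk--Ulam theorem; this is condition $(G_0)$ in Section 2. Admissible representations are characterized algebraically in \cite{BCP} and \cite[Chapter 3]{B2}. Some actions outside $(G_0)$, such as circle actions, have long been treated by index theories \cite{FHR}.

Dai \cite{Dai} extended the Fountain Theorem to locally Lipschitz functionals, and Songo and Colin \cite{SC} to continuous ones. Problems with constraints or logarithmic terms lead to functionals that take the value $+\infty$, and we shall work in the class of Motreanu and Panagiotopoulos \cite{MP}:
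\begin{itemize}
\item[$(H_1)$] \emph{$I=\Phi+\Psi$, where $\Phi:X\to\R$ is locally Lipschitz and $\Psi:X\to(-\infty,\infty]$ is convex, lower semicontinuous and not identically $\infty$.}
\end{itemize}
The subclass with $\Phi\in C^1(X,\R)$ is Szulkin's class $(H_0)$ \cite{Sz}.

The closest earlier result is that of Alves, Molica Bisci and da Silva \cite[Theorem 3.6]{ABS}. They proved the Fountain Theorem for $I\in(H_0)$ assuming $(G_0)$, the Palais--Smale condition, the finiteness of the minimax levels and a compatibility condition between $\Psi$ and the Haar integral. Later, da Silva, Pimenta and Pontes \cite{SPP} obtained symmetric mountain pass theorems in $(H_1)$, again assuming admissibility and compatibility. In another direction, Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} treated even functionals in $(H_0)$ by the monotonicity trick. These results leave the following question.

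\medskip\noindent\textbf{Question 1}: For which actions does the Fountain Theorem hold in $(H_1)$, with no hypothesis on the functional besides invariance, geometry and compactness?
\medskip

We give a complete answer. The summands $X_j$ may be arbitrary finite dimensional representations. Let
\[
\F:=\{H\subset G \text{ closed subgroup}:\ \dim X^H=\infty\},
\]
where $X^H$ is the space of vectors fixed by $H$. We call the action \emph{degenerate} if all of the following hold:
\begin{itemize}
\item[$(D_1)$] the spaces $X^H$ with $H\notin\F$ lie in a single finite dimensional subspace;
\item[$(D_2)$] there are finitely many $K_1,\dots,K_s\in\F$ such that every member of $\F$ is conjugate to a subgroup of some $K_i$;
\item[$(D_3)$] if $K\in\F$ is a normal subgroup of prime index of a closed subgroup $H$, then $H\in\F$.
\end{itemize}
Our main result is that \emph{the Fountain Theorem holds if and only if the action is not degenerate}.

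Sufficiency is Theorem \ref{Fountain}. It contains \cite[Theorem 3.6]{ABS}, with the same minimax levels, and requires only the Cerami condition. The compatibility and finiteness hypotheses disappear; both are simple consequences of convexity. Necessity is Theorem \ref{Counter}: for each degenerate action there is a functional that satisfies all the other hypotheses and whose only critical point is $0$. In a Hilbert space it is of class $C^\infty$, so admissibility cannot be weakened even in Bartsch's original theorem. We know of no earlier proof of this converse.

The second question was asked in \cite{ABS} for the class $(H_0)$.

\medskip\noindent\textbf{Question 2}: Does the dual Fountain Theorem extend to lower semicontinuous functionals?
\medskip

The smooth proof works with $-I$, which in general leaves the class, and \cite{ABS} proves a theorem of Heinz type as a substitute. Theorem \ref{Dual} answers the question affirmatively in $(H_1)$ for every nondegenerate action, without a Galerkin type compactness condition. Nondegeneracy is again necessary if the norm is $C^1$ away from the origin. For other norms we do not prove this last converse, and our counterexample to the Fountain Theorem is only locally Lipschitz.

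Two of our tools come from earlier work. Deforming the epigraph of $I$ is an idea of Corvellec, Degiovanni and Marzocchi \cite{CDM}. The maps between spheres in Proposition \ref{Spheres} are obtained by the method of Conner--Floyd \cite{CF} and Oliver \cite{O}. That proposition is essentially known (compare \cite{BCP,B2,tD}), and we prove it in the form needed here.

Section 2 contains the analytic and topological preliminaries, and Section 3 the abstract theorems. In Section 4 we make the criterion explicit for some groups and treat a logarithmic Schr\"odinger equation.

\medskip\noindent\textbf{Notation.} Subgroups are closed, and equivariant maps are continuous.
\begin{itemize}
\item $A^H$ is the set of points of $A$ fixed by $H$, and $f^H$ is the restriction of $f$ to it;
\item $\Gamma_G(A)$ is the set of equivariant maps $A\to X$;
\item $S(V)$ and $S^V$ are the unit sphere and the one-point compactification of a finite dimensional representation $V$, and $\F(V):=\{H:V^H\neq0\}$;
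\item $L(f)$ is the Lefschetz number of $f$, and $I^c:=\{u:I(u)\le c\}$.
\end{itemize}

\section{Nonsmooth functionals, group actions and topological tools}

\subsection{Critical points in the class $(H_1)$}
Let $X$ be a real Banach space. Clarke's derivative of a locally Lipschitz functional is
\[
\Phi^\circ(u;v):=\limsup_{w\to u,\ t\to0^+}\frac{\Phi(w+tv)-\Phi(w)}{t}.
\]
It is upper semicontinuous in $(u,v)$, and continuous and sublinear in $v$ \cite{Cl}. Along a $C^1$ curve, $(\Phi\circ u)'\le\Phi^\circ(u;u')$ almost everywhere.

For $I\in(H_1)$ and $I(u)<\infty$, let $|\partial I|(u)\in[0,\infty]$ be the infimum of the numbers $\e\ge0$ such that
\begin{equation}\label{slope}
\Phi^\circ(u;v-u)+\Psi(v)-\Psi(u)\ge-\e\|v-u\|\qquad\forall v\in X.
\end{equation}
The point $u$ is \emph{critical} if $|\partial I|(u)=0$. A \emph{Cerami sequence} at level $c$ satisfies $I(u_n)\to c$ and $(1+\|u_n\|)|\partial I|(u_n)\to0$. Condition $(C)_c$ requires every such sequence to have a convergent subsequence. It is implied by the Palais--Smale condition (PS), in which the factor $1+\|u_n\|$ is omitted.

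\begin{lemma}\label{limit}
If $I$ satisfies $(C)_c$ and has a Cerami sequence at level $c$, then $c$ is a critical value.
\end{lemma}
\begin{proof}
We may assume $u_n\to u$. Then $\Psi(u_n)$ converges and $\Psi(u)\le\lim\Psi(u_n)$. Inequality \eqref{slope} at $u_n$, with $v=u$, gives the reverse inequality, so $I(u)=c$. Passing to the limit in \eqref{slope} for arbitrary $v$ shows that $u$ is critical.
\end{proof}

\subsection{Actions of compact groups}
Put $Y_k:=\bigoplus_{j=1}^kX_j$ and $Z_k:=\overline{\bigoplus_{j\ge k}X_j}$. Our standing assumption is:
\begin{itemize}
\item[$(G)$] \emph{The compact group $G$ acts continuously by linear isometries on $X=\overline{\bigoplus_{j\ge1}X_j}$, the $X_j$ are nonzero finite dimensional invariant subspaces, and $X=Y_{k-1}\oplus Z_k$ for all $k\ge2$.}
\end{itemize}
We call $I\in(H_1)$ \emph{invariant} if $\Phi$ and $\Psi$ are $G$-invariant. A finite dimensional representation $V$ is \emph{admissible} if, for every $k\ge2$ and every bounded invariant open set $U\ni0$ in $V^k$, each equivariant map $\partial U\to V^{k-1}$ has a zero. The classical hypothesis is the following special case of $(G)$:
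\begin{itemize}
\item[$(G_0)$] \emph{All $X_j$ are isomorphic to one admissible representation $V$.}
\end{itemize}

Averaging over a subgroup $H$ is a bounded projection onto $X^H$ that preserves each $X_j$. Hence $Z_k^H=\overline{\bigoplus_{j\ge k}X_j^H}$, and $H\in\F$ if and only if $X_j^H\ne0$ for infinitely many $j$. It follows that $(D_1)$ is equivalent to the existence of $m\ge2$ such that
\begin{equation}\label{m}
Z_m^H=0\qquad\text{for every }H\notin\F.
\end{equation}

On a finite dimensional representation $A$, the group $G$ acts through a compact Lie group. The isotropy groups form finitely many conjugacy classes, and orbits have invariant tubular neighbourhoods \cite{Br}. Moreover, $S(A)$ is a finite $G$-CW complex \cite{Il}. An equivariant map from a subcomplex to a $G$-space $M$ extends over a cell $G/H\times D^j$ exactly when the induced map $S^{j-1}\to M^H$ is null-homotopic. For $j=0$ this means that $M^H\neq\emptyset$.

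\subsection{Equivariant maps between spheres}
We begin with a classical congruence; compare \cite{tD}.

\begin{lemma}\label{cong}
Let a finite group $\Gamma$ act orthogonally on a sphere $S$, and let $f:S\to S$ be equivariant. Then $\sum_{g\in\Gamma}L(f|_{S^g})\equiv0\pmod{|\Gamma|}$.
\end{lemma}
\begin{proof}
Triangulate $S$ equivariantly, so that the stabilizer $\Gamma_\sigma$ of each simplex $\sigma$ fixes it pointwise. After an equivariant homotopy, $f$ is cellular. The coefficient $n_\sigma$ of $\sigma$ in the chain $f_\#\sigma$ is constant along orbits, and $L(f|_{S^g})=\sum_{g\sigma=\sigma}(-1)^{\dim\sigma}n_\sigma$. The total sum is therefore $\sum_\sigma(-1)^{\dim\sigma}|\Gamma_\sigma|n_\sigma$, to which each orbit contributes a multiple of $|\Gamma|$.
\end{proof}

\begin{proposition}\label{Spheres}
Let $V\ne0$ be a finite dimensional representation such that $\F(V)$ has property $(D_3)$, and put $M:=S(V^a)$ with $a=\dim V+1$. If $A$ is a finite dimensional representation and all isotropy groups of $S(A)$ belong to $\F(V)$, then there is an equivariant map $S(A)\to M$.
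\end{proposition}
\begin{proof}
Replacing $G$ by its image in $O(V\oplus A)$, we may assume that $G$ is a Lie group. For $K\in\F(V)$ the set $M^K$ is a sphere of positive dimension. The pointwise stabilizer $\hat K$ of $V^K$ satisfies $M^{\hat K}=M^K$, and it is the isotropy group of any point of $M$ whose components span $V^K$. Also, $\hat H=H$ for every isotropy group $H$ of $M$.

\smallskip\emph{Step 1. There is an equivariant map $f:M\to M$ with $\deg f^K=0$ for all $K\in\F(V)$.}
Let $K_1,\dots,K_s$ represent the conjugacy classes of isotropy groups of $M$, ordered so that $\dim M^{K_i}$ is nondecreasing. It suffices to treat these groups. Start with the identity, suppose that $\deg f^{K_l}=0$ for $l<i$, and put $H=K_i$.

Let $K\supsetneq H$, with $H$ normal in $K$ and $K/H$ finite cyclic. Repeated use of $(D_3)$ gives $M^K\ne\emptyset$. Since $H$ is an isotropy group, $\dim M^K<\dim M^H$. Thus $\deg f^K=0$ and $L(f^K)=1$. As $L(f^H)=1\pm\deg f^H$, Lemma \ref{cong} shows that $\deg f^H$ is divisible by the order of every finite subgroup of $\Gamma:=N_G(H)/H$. If $\Gamma$ is infinite, it contains a circle, and so $\deg f^H=0$ already.

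If $\Gamma$ is finite, it remains to change $\deg f^H$ by an arbitrary multiple of $|\Gamma|$. Take $x\in M$ with isotropy group $H$. Let $\nu\subset T_xM$ be the normal space of its orbit, and let $G\times_HD(\nu)$ be a closed tubular neighbourhood. The set $(Gx)^H\cong\Gamma$ is finite, so $\nu^H=(T_xM)^H$. After an equivariant homotopy, $f[g,v]=gy$ on the tube, where $y=f(x)\in M^H$.

Stereographic projection from $y$, together with an $H$-isomorphism $y^\perp\cong x^\perp$ given by a reflection, identifies $(M,y)$ with $(S^{T_xM},\infty)$ as $H$-spaces. Given $d\in\mathbb Z$, define an $H$-map
\[
\beta:\ D(\nu)/S(\nu)=S^\nu\longrightarrow S^\nu\subset S^{T_xM}\cong M,
\]
where the first arrow is the smash product of a map of degree $d$ on $S^{\nu^H}$ with the identity on the complementary factor. Redefine $f[g,v]:=g\beta(v)$ on the tube. The tube meets $M^H$ in the $|\Gamma|$ discs $gD(\nu^H)$, $g\in N_G(H)$, and they contribute equally to the degree. Hence $\deg f^H$ changes by $\pm d|\Gamma|$.

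The tube does not meet $M^{K_l}$ for $l<i$. Otherwise a conjugate $K'$ of $K_l$ would lie in $H$, the ordering would force $M^{K'}=M^H$, and then $K'=H$. So the earlier degrees are unchanged, and the induction is complete.

\smallskip\emph{Step 2.} By Hopf's theorem, each $f^K$ with $K\in\F(V)$ is null-homotopic. Therefore, if $\varphi$ is an equivariant map from a subcomplex of $S(A)$ to $M$, then $f\circ\varphi$ extends over the next cell. After finitely many cells we obtain the required map.
\end{proof}

\begin{corollary}\label{blocks}
If the action is degenerate, then for some $m\ge2$ the spaces $X_m,X_{m+1},\dots$ can be grouped into finite sums $E_0,E_1,\dots$ of consecutive terms with the following property. For every finite sum $A$ of the $E_n$ and every $j$, there is a smooth equivariant map $S(A)\to S(E_j)$.
\end{corollary}
\begin{proof}
Take $m$ as in \eqref{m}, and $V=X_m\oplus\dots\oplus X_l$ so large that $V^{K_i}\ne0$ for the groups in $(D_2)$. Then $\F(V)=\F$, and the isotropy group of every nonzero vector of $Z_m$ belongs to $\F$. Proposition \ref{Spheres} gives a map $S(A)\to M$ for every finite dimensional invariant $A\subset Z_m$.

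The isotropy groups $H$ of $M$ belong to $\F$ and form finitely many conjugacy classes. We may thus choose each $E_j$ so long that $\dim E_j^H>\dim M$ for all of them. Extension cell by cell then gives a map $M\to S(E_j)$. Finally, approximate the composite by a smooth map, average over $G$ and normalize.
\end{proof}

\section{A deformation lemma and the Fountain Theorems}

\subsection{The Fountain Theorem and its dual}
For invariant $I\in(H_1)$ let $\mathcal E:=\{(u,\lambda)\in X\times\R:I(u)\le\lambda\}$, with $G$ acting on the first factor.

\begin{lemma}\label{DL}
Suppose that $I$ has no Cerami sequence at level $c$. Then for every small $\e>0$ there is an equivariant map $\eta=(\alpha,\tau):[0,1]\times\mathcal E\to\mathcal E$ such that
\begin{itemize}
\item[$i)$] $\eta(s,u,\lambda)=(u,\lambda)$ if $s=0$ or $\lambda\le c-2\e$;
\item[$ii)$] $\tau(s,u,\lambda)\le\lambda$;
\item[$iii)$] $\tau(1,u,\lambda)\le c-\e$ if $\lambda\le c+\e$.
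\end{itemize}
\end{lemma}
\begin{proof}
For small $\e$ there is $\sigma\in(0,1)$ such that $(1+\|u\|)|\partial I|(u)>\sigma$ whenever $|I(u)-c|\le\e$. On $X\times\R$ put $f(u,t):=\Phi(u)+t$ and $P(u,t):=u$. The set $C:=\{(u,t):\Psi(u)\le t\}$ is closed, convex and invariant, and $z\mapsto(Pz,f(z))$ is an equivariant homeomorphism of $C$ onto $\mathcal E$. Let $\Sigma:=\{z\in C:|f(z)-c|\le\e\}$.

For each $z_0=(u,t)\in\Sigma$ we choose $\zeta\in C$ and $\mu>0$ such that the affine field $\xi(z)=\mu(\zeta-z)$ satisfies
\begin{equation}\label{local}
f^\circ(z;\xi(z))<-\sigma,\qquad\|P\xi(z)\|<2(1+\|Pz\|)
\end{equation}
at $z=z_0$. If $t>\Psi(u)$, take $\zeta=(u,\Psi(u))$ and $\mu=1/(t-\Psi(u))$. If $t=\Psi(u)$, there is $v$ with
\[
\Phi^\circ(u;v-u)+\Psi(v)-\Psi(u)<-\frac{\sigma\|v-u\|}{1+\|u\|},
\]
and we take $\zeta=(v,\Psi(v))$ and $\mu=(1+\|u\|)/\|v-u\|$. By upper semicontinuity, \eqref{local} holds in a neighbourhood of $z_0$.

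Glue these fields, and the zero field on the complement of $\Sigma$, by a locally Lipschitz partition of unity. We obtain a locally Lipschitz field $\xi$ on $X\times\R$ and a continuous function $a\ge0$ such that
\begin{itemize}
\item[$(a)$] $f^\circ(z;\xi(z))\le0$ everywhere, and $f^\circ(z;\xi(z))\le-\sigma$ on $\Sigma$;
\item[$(b)$] $\|P\xi(z)\|\le2(1+\|Pz\|)$;
\item[$(c)$] $\ell(\xi(z))\le a(z)(\sup_C\ell-\ell(z))$ for each continuous linear form $\ell$ bounded above on $C$.
\end{itemize}
Replace $\xi$ and $a$ by the Haar averages $\int_Gg^{-1}\xi(gz)\,dg$ and $\int_Ga(gz)\,dg$. The new field is equivariant, and it is locally Lipschitz because orbits are compact. Properties $(a)$--$(c)$ persist, since $f$ and $C$ are invariant and $f^\circ(z;\cdot)$ is continuous and sublinear. Finally, multiply $\xi$ and $a$ by $\vartheta\circ f$, where $\vartheta:\R\to[0,1]$ is Lipschitz, vanishes on $(-\infty,c-2\e]$ and equals $1$ on $[c-\e,\infty)$. This also preserves $(a)$--$(c)$.

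Consider a solution $z(s)=(u(s),t(s))$ of $z'=\xi(z)$ on a bounded interval $[0,s^*)$. By $(b)$ and Gronwall's lemma, $u'$ is bounded, so $u(s)$ converges as $s\to s^*$. The function $f(z(s))$ is nonincreasing and bounded below by $\min\{f(z(0)),c-2\e\}$, so it converges too. Hence $t(s)=f(z(s))-\Phi(u(s))$ converges, and the flow exists for all $s\ge0$.

By $(c)$, the function $\varphi(s)=\ell(z(s))-\sup_C\ell$ satisfies $\varphi'\le-a\varphi$. So $\varphi(0)\le0$ implies $\varphi\le0$, and by the Hahn--Banach theorem the flow preserves $C$. In $\Sigma$ it decreases $f$ at rate at least $\sigma$. The flow at time $2\e s/\sigma$, transported to $\mathcal E$, is the required map.
\end{proof}

A single intersection property serves for both Fountain Theorems.

\begin{definition}
An index $k\ge2$ is \emph{linking} if the following holds for all $\rho,r>0$. Put
\[
B=\{u\in Y_k:\|u\|\le\rho\},\quad D=\{u\in Z_k:\|u\|\le r\},\quad N=\{u\in Z_k:\|u\|=r\}.
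\]
If $\gamma\in\Gamma_G(B)$, $\gamma(\partial B)\cap D=\emptyset$, and $\gamma|_{\partial B}$ is equivariantly homotopic to the inclusion in $X\setminus\{0\}$, then $\gamma(B)\cap N\ne\emptyset$.
\end{definition}

\begin{lemma}\label{inter}
An index $k\ge2$ is linking in each of the following cases:
\begin{itemize}
\item[$i)$] $X_k^H\ne0$ and $Z_{k+1}^H=0$ for some subgroup $H$;
\item[$ii)$] there are subgroups $K\subset H$ with $X_k^K\ne0$ and $Z_k^H=0$, such that either $Y_{k-1}^K=Y_{k-1}^H$ or $K$ is normal of prime index in $H$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\gamma$ be as in the definition. In case $i)$ we have $X^H=Y_k^H$, and $\gamma^H:B^H\to Y_k^H$ has Brouwer degree $1$ at $0$. The connected set $D^H$ contains $0$ and misses $\gamma(\partial B)$. So $\gamma(B)$ contains $D^H$, and hence the nonempty set $N^H$.

In case $ii)$ suppose that $\gamma(B)\cap N=\emptyset$, and put $W=Y_{k-1}$. For $w\in W$ and $z\in Z_k$ set
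\[
\pi(w+z):=\frac{w}{r-\|z\|}\ \text{ if }\|z\|<r,\qquad\pi(w+z):=\infty\ \text{ otherwise}.
\]
Then $\pi:X\setminus N\to S^W$ is continuous and equivariant, and vanishes only in $D$. Thus $F:=\pi\circ\gamma$ has no zero on $\partial B$. We extend it to an equivariant map $F:S^{Y_k}\to S^W$ by setting $F(tu)=F(u)/(2-t)$ for $u\in\partial B$ and $1\le t<2$, and $F=\infty$ at the remaining points. Let $e:=F|_{S^W}$.

Since $X^H=W^H$, we have $F=\gamma/r$ on $B^H$. So $e^H$ has degree $1$, and it is the identity of $S^0$ if $W^H=0$. Hence $L(e^H)\in\{0,2\}$. On the other hand, $e^K$ factors through the inclusion of $S^{W^K}$ in the sphere $S^{Y_k^K}$ of higher dimension. So $e^K$ is null-homotopic and $L(e^K)=1$.

If $W^K=W^H$, this is a contradiction. If $H/K$ has prime order $p$, Lemma \ref{cong} gives $L(e^K)\equiv L(e^H)\pmod p$, which is again impossible.
\end{proof}

\begin{proposition}\label{link}
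A nondegenerate action has infinitely many linking indices. Under $(G_0)$ the action is nondegenerate and every $k\ge2$ is linking.
\end{proposition}
\begin{proof}
If $(D_1)$ fails, then for each $m$ there is $H\notin\F$ with $Z_m^H\ne0$. The last index $k\ge m$ with $X_k^H\ne0$ satisfies Lemma \ref{inter}-$i)$. If $(D_3)$ fails for a pair $K\subset H$, then every large $k$ with $X_k^K\ne0$ satisfies Lemma \ref{inter}-$ii)$.

Suppose now that \eqref{m} holds and $(D_2)$ fails. Put $W=Y_{m-1}$ and $V_n=X_m\oplus\dots\oplus X_n$. For a subgroup $K$, let $\hat K$ be the pointwise stabilizer of $W^K$. These groups are isotropy groups in $W^{\dim W}$, so they form finitely many conjugacy classes. Hence, for all large $n$,
\[
\hat K\in\F\ \Longrightarrow\ V_n^{\hat K}\ne0.
\]
Fix such an $n$. The isotropy groups of $S(V_n)$ belong to $\F$ and form finitely many conjugacy classes. As $(D_2)$ fails, some $K\in\F$ has $V_n^K=0$. Let $k$ be the first index greater than $n$ with $X_k^K\ne0$, and put $H=\hat K\supset K$. Since $V_n^H=0$, we have $H\notin\F$, and so $Z_m^H=0$. Moreover,
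\[
Y_{k-1}^K=W^K=W^H=Y_{k-1}^H.
\]
By Lemma \ref{inter}-$ii)$ the index $k>n$ is linking.

Under $(G_0)$ we have $\F=\F(V)$. If $(D_3)$ held, Proposition \ref{Spheres} would give an equivariant map $S(V^{a+1})\to S(V^a)$, contrary to admissibility. So $(D_3)$ fails for a pair with $V^K\ne0=V^H$, and Lemma \ref{inter}-$ii)$ applies to every $k\ge2$.
\end{proof}

We can now prove the Fountain Theorem.

\begin{theorem}\label{Fountain}
Assume $(G)$ and that the action is nondegenerate. Let $I\in(H_1)$ be invariant and satisfy $(C)_c$ for every $c>0$. Suppose that for each $k\ge2$ there are $\rho_k>r_k>0$ such that
\begin{itemize}
\item[$i)$] $a_k:=\sup\{I(u):u\in Y_k,\ \|u\|=\rho_k\}\le0$;
\item[$ii)$] $b_k:=\inf\{I(u):u\in Z_k,\ \|u\|=r_k\}\to\infty$.
\end{itemize}
Then $I$ has a sequence of critical values tending to $+\infty$. More precisely, put
\[
B_k:=\{u\in Y_k:\|u\|\le\rho_k\},\qquad\Theta_k:=\{\gamma\in\Gamma_G(B_k):\gamma|_{\partial B_k}=Id\}.
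\]
For every linking index $k$ with $b_k>0$, the level $c_k:=\inf_{\gamma\in\Theta_k}\sup_{B_k}I\circ\gamma$ is a critical value and $b_k\le c_k<\infty$. Under $(G_0)$ this applies to all large $k$.
\end{theorem}
\begin{proof}
Let $k$ be linking, with $b_k>0$. As $\rho_k>r_k$, we have $c_k\ge b_k$. The functional $\Phi$ is bounded on the compact set $B_k$. By $i)$, $\Psi$ is bounded above on $\partial B_k$, and hence on its convex hull $B_k$. Therefore $c:=c_k\le\sup_{B_k}I<\infty$.

Suppose that there is no Cerami sequence at level $c$. Take $\e<c/2$ and $\eta=(\alpha,\tau)$ as in Lemma \ref{DL}, and choose $\gamma\in\Theta_k$ with $I\circ\gamma\le c+\e$. Define
\[
\tilde\gamma(u):=\begin{cases}(\gamma(2u),\ c+\e),&\|u\|\le\rho_k/2,\\[2pt]
\big(\rho_ku/\|u\|,\ 2(1-\|u\|/\rho_k)(c+\e)\big),&\rho_k/2\le\|u\|\le\rho_k.\end{cases}
\]
This map is equivariant and, by $i)$, takes values in $\mathcal E$. On $\partial B_k$ it equals $(u,0)$, which is fixed by $\eta$. Hence $\gamma_1:=\alpha(1,\tilde\gamma(\cdot))$ belongs to $\Theta_k$, and
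\[
I\circ\gamma_1\le\tau(1,\tilde\gamma(\cdot))\le c-\e.
\]
This contradicts the definition of $c$. By Lemma \ref{limit}, $c_k$ is a critical value, and Proposition \ref{link} completes the proof.
\end{proof}

The next theorem answers Question 2.

\begin{theorem}\label{Dual}
Assume $(G)$ and that the action is nondegenerate. Let $I\in(H_1)$ be invariant and satisfy $(C)_c$ for all $c<0$ close to $0$. Suppose that for each large $k$ there are $\rho_k>r_k>0$ such that
\begin{itemize}
\item[$i)$] $\inf\{I(u):u\in Z_k,\ \|u\|=\rho_k\}\ge0$;
\item[$ii)$] $b_k:=\sup\{I(u):u\in Y_k,\ \|u\|=r_k\}<0$;
\item[$iii)$] $d_k:=\inf\{I(u):u\in Z_k,\ \|u\|\le\rho_k\}\to0$.
\end{itemize}
Then $I$ has a critical value in $[d_k,b_k]$ for every large linking index $k$. In particular, $I$ has a sequence of negative critical values tending to $0$.
\end{theorem}
\begin{proof}
By $iii)$, $I(0)\ge0$. Fix a large linking index $k$. Let $S=\{u\in Y_k:\|u\|=r_k\}$, and let $D$ and $N$ be the closed ball and the sphere of radius $\rho_k$ in $Z_k$. The set $I^{b_k}$ misses $N\cup\{0\}$. Let $\mathcal H$ be the set of equivariant homotopies $\beta:[0,1]\times S\to I^{b_k}$ that start at the inclusion, and put
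\[
c:=\inf_{\beta\in\mathcal H}\ \sup_{u\in S}I(\beta(1,u))\le b_k.
\]
Given $\beta\in\mathcal H$, define $\gamma$ on the ball of radius $2r_k$ in $Y_k$ by
\[
\gamma(u)=u\ \text{ if }\|u\|\le r_k,\qquad\gamma(u)=\beta\Big(\frac{\|u\|}{r_k}-1,\frac{r_ku}{\|u\|}\Big)\ \text{ otherwise}.
\]
The image of $\gamma$ misses $N$, and its boundary values are equivariantly homotopic to the inclusion in $X\setminus\{0\}$. Since $k$ is linking, $\beta(1,S)$ must meet $D$. Thus $c\ge d_k$.

Suppose that there is no Cerami sequence at level $c$, and take $\e$ and $\eta$ from Lemma \ref{DL}. Put $\lambda=\min\{c+\e,b_k\}$ and choose $\beta\in\mathcal H$ with $\beta(1,S)\subset I^\lambda$. Follow $\beta$ by the homotopy $(s,u)\mapsto\alpha(s,\beta(1,u),\lambda)$, which stays in $I^\lambda$ and ends in $I^{c-\e}$. The result belongs to $\mathcal H$, contradicting the definition of $c$. Lemma \ref{limit} and Proposition \ref{link} finish the proof.
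\end{proof}

\subsection{Degenerate actions}
We now show that the hypothesis on the action cannot be weakened.

\begin{theorem}\label{Counter}
Assume $(G)$ and that the action is degenerate.
\begin{itemize}
\item[$(a)$] There is an invariant locally Lipschitz functional $I:X\to\R$ that satisfies {\rm(PS)} at every level and conditions $i)$--$ii)$ of Theorem \ref{Fountain}, and whose only critical point is $0$. It is $C^\infty$ if $X$ is a Hilbert space, and $C^1$ if the norm is $C^1$ on $X\setminus\{0\}$.
\item[$(b)$] If the norm is $C^1$ on $X\setminus\{0\}$, there is an invariant $J\in C^1(X,\R)$ that satisfies {\rm(PS)} at every level and conditions $i)$--$iii)$ of Theorem \ref{Dual}, and whose only critical point is $0$.
\end{itemize}
\end{theorem}
\begin{proof}
We compose a saddle with a sequence of nonlinear shears. The shears carry large spheres of each $Y_k$ into the negative cone of the saddle, and they create no critical points.

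\smallskip\emph{Step 1. The saddle.}
Take $m$ and $E_0,E_1,\dots$ from Corollary \ref{blocks}. Put $W=Y_{m-1}$ and $A_n=E_0\oplus\dots\oplus E_{n-1}$. Let $P_n$ and $Q_n$ be the equivariant projections onto $E_n$ and $A_n$ given by $(G)$. Write $u=u^-+u^+$, with $u^-\in W\oplus E_0\oplus E_1$ and $u^+\in\overline{\bigoplus_{n\ge2}E_n}$.

Give each $X_j$ an invariant Euclidean norm $|\cdot|$ so small that the component $u_j\in X_j$ of any $u\in X$ satisfies $|u_j|\le2^{-j}\|u\|$. Put $|u|^2=\sum_j|u_j|^2$, so that $|u|\le\|u\|$. Choose a nondecreasing sequence $\kappa_n\ge1$ with $\|u\|\le\kappa_n|u|$ on $A_{n+2}$. Define
\[
I_0(u):=\|u^+\|^2-|u^-|^2.
\]
Since $I_0^\circ(u;u^--u^+)\le-2\|u^+\|^2-2|u^-|^2$, there is $c_0>0$ such that
\begin{equation}\label{saddle}
|\partial I_0|(u)\ge c_0\|u\|\qquad\forall u\in X.
\end{equation}

\smallskip\emph{Step 2. The shears.}
For $n\ge2$ let $\bar n\in\{0,1\}$ be the parity of $n$. Fix smooth equivariant maps
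\[
f_n:S(A_n)\to S(E_n),\qquad g_n:S(E_n)\to S(E_{\bar n}),
\]
the spheres being taken for $|\cdot|$. Fix also a smooth function $\chi:[0,\infty)\to[0,1]$ that equals $0$ on $[0,1/4]$ and $1$ on $[1/2,\infty)$. For radii $R_2,R_3,\dots$ to be chosen, with $R_{n+1}\ge1000R_n$, put
\[
\chi_n(t):=\chi(t/R_n)\big(1-\chi(t/(8R_{n+1}))\big).
\]
Then $\chi_n=1$ on $[R_n,R_{n+1}]$ and $\chi_n=0$ outside $(R_n/4,4R_{n+1})$. Moreover, $|t\chi_n'(t)|$ has a bound independent of the radii. Define smooth equivariant maps $\phi_n:A_n\to E_n$ and $\psi_n:E_n\to E_{\bar n}$ by
\[
\phi_n(y):=\chi_n(|y|)\,|y|\,f_n(y/|y|),\qquad\psi_n(y):=10\kappa_n\,\chi_n(|y|)\,|y|\,g_n(y/|y|).
\]
Their Lipschitz constants have bounds independent of the radii.

The maps $\sigma_n(u)=u+\phi_n(Q_nu)$ and $\tau_n(u)=u+\psi_n(P_nu)$ are diffeomorphisms of $X$ fixing $0$; their inverses are obtained by changing the sign. The composite $h_n:=\tau_2\circ\dots\circ\tau_n\circ\sigma_2\circ\dots\circ\sigma_n$ is given by
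\begin{equation}\label{h}
h_n(u)=v+\sum_{j=2}^n\psi_j(P_jv),\qquad v=u+\sum_{j=2}^n\phi_j(Q_ju).
\end{equation}
Both $h_n$ and $h_n^{-1}$ are $C_n$-Lipschitz for $\|\cdot\|$, where $(C_n)$ is a nondecreasing sequence independent of the radii. We now choose the radii so that, in addition, $R_n\ge C_{n+1}^4$.

If $|u|\le R_n$ and $j>n$, then $\phi_j(Q_ju)=0$. Hence $P_jv=P_ju$, and $\psi_j(P_jv)=0$ as well. So $h:=\lim h_n$ is a smooth equivariant map, equal to $h_n$ on $\{|u|\le R_n\}$. With $\Lambda=\Lambda(u):=\max\{C_2,\|u\|^{1/4}\}$, the choice of the radii gives
\begin{equation}\label{bounds}
\|h'(u)\|\le\Lambda,\qquad\|h'(u)^{-1}\|\le\Lambda,\qquad\Lambda^{-1}\|u\|\le\|h(u)\|\le\Lambda\|u\|.
\end{equation}

\smallskip\emph{Step 3. Critical points and compactness.}
Put $I:=I_0\circ h$. It is invariant and has the regularity stated in $(a)$. Since $I^\circ(u;\xi)\le I_0^\circ(h(u);h'(u)\xi)$, estimates \eqref{saddle} and \eqref{bounds} give
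\[
|\partial I|(u)\ge c_0\Lambda^{-2}\|u\|=c_0\min\{C_2^{-2}\|u\|,\ \|u\|^{1/2}\}.
\]
Thus every Palais--Smale sequence converges to $0$, and no other point is critical. The origin is critical because $I=I_0$ near it.

\smallskip\emph{Step 4. The geometry.}
Let $n\ge2$, $u\in\overline{\bigoplus_{j\ge n}E_j}$ and $\|u\|\le R_n/4$. In every term of the sums in \eqref{h}, the argument is either zero or too small for the cutoff. So $h(u)=u$ and $I(u)=\|u\|^2$. For large $k$, take the greatest $n$ with $Z_k\subset\overline{\bigoplus_{j\ge n}E_j}$ and put $r_k=R_n/4$; for the other $k$ put $r_k=1$. Then $b_k=r_k^2$ for large $k$, and $b_k\to\infty$.

Next let $n\ge2$, $u\in A_n$ and $t:=|u|\in[R_n,R_{n+1}]$. Then $h(u)=h_{n+1}(u)$; let $v\in A_{n+2}$ be the corresponding vector in \eqref{h}. We have
\[
|\phi_j(Q_ju)|\le\min\{t,4R_{j+1}\},\qquad|\psi_j|\le40\kappa_jR_{j+1},\qquad\sum_{j\le n-2}4R_{j+1}\le\frac t{100}.
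\]
Hence $|v|\le t+3t+t/100\le5t$, and
\[
\|h(u)^+\|=\|v^+\|\le5\kappa_nt.
\]
The vector $P_nv=\phi_n(u)$ has length $t$, so $|\psi_n(P_nv)|=10\kappa_nt$. The terms $\psi_{n-1}$ and $\psi_{n+1}$ have the opposite parity. Thus the only other contributions to the $E_{\bar n}$-component of $h(u)$ come from $u$ and from the $\psi_j$ with $j\le n-2$, and
\[
|h(u)^-|\ge10\kappa_nt-t-\kappa_nt/10\ge8\kappa_nt.
\]
It follows that $I(u)\le-t^2$.

Consequently, $I(u)\le-|u|^2$ whenever $l\ge2$, $u\in A_l$ and $|u|\ge R_l$. Also, $I(w+u)=I(u)-|w|^2$ for $w\in W$ and $u\in A_l$. Hence $I(u)\to-\infty$ as $\|u\|\to\infty$ in each $Y_k$, and we can choose $\rho_k>r_k$ with $a_k<0$. This proves $(a)$.

\smallskip\emph{Step 5. The dual example.}
Assume that the norm is $C^1$ on $X\setminus\{0\}$. The inversion $\iota(u)=u/\|u\|^2$ is a $C^1$ involution of $X\setminus\{0\}$, with
\[
\|\iota'(u)\|\le3\|u\|^{-2},\qquad\|\iota'(u)^{-1}\|\le3\|u\|^2.
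\]
The function $J_0(w):=I_0(w)/\|w\|^8$ is homogeneous of degree $-6$. On the unit sphere, Euler's identity gives $6|I_0|\le\|J_0'\|$, whence $\|I_0'\|\le\|J_0'\|+8|I_0|\le\frac73\|J_0'\|$. By \eqref{saddle}, $\|J_0'(w)\|$ lies between two positive multiples of $\|w\|^{-7}$.

Put $J:=J_0\circ h\circ\iota$ on $X\setminus\{0\}$ and $J(0):=0$. For small $u$ we have $\Lambda(\iota(u))=\|u\|^{-1/4}$, and \eqref{bounds} yields
\[
|J(u)|\le C\|u\|^{9/2},\qquad\|J'(u)\|\le C\|u\|^{21/4-1/4-2}=C\|u\|^3.
\]
So $J\in C^1(X,\R)$ and $J'(0)=0$. For $\|u\|\ge\delta>0$, the factor $\Lambda(\iota(u))$ is bounded, and \eqref{bounds} gives $\|J'(u)\|\ge c_\delta\|u\|^5$ with $c_\delta>0$. Again every Palais--Smale sequence converges to $0$.

Finally, $J(u)$ has the sign of $I(\iota(u))$. For large $k$, $J$ is therefore positive on the sphere of radius $1/r_k$ in $Z_k$, and negative on the compact sphere of smaller radius $1/\rho_k$ in $Y_k$. Condition $iii)$ holds because $1/r_k\to0$ and $J$ is continuous at $0$.
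\end{proof}

Theorems \ref{Fountain} and \ref{Counter} together answer Question 1.

\section{Some applications}

\subsection{The criterion for particular groups}

\begin{corollary}\label{groups}
Assume $(G)$. In each of the following cases, the Fountain Theorem holds in $(H_1)$ if and only if the stated condition is satisfied.
\begin{itemize}
\item[$i)$] All $X_j$ are isomorphic to $V$: the representation $V$ is admissible.
\item[$ii)$] $G$ is finite: there are subgroups $K\subset H$, with $K$ normal of prime index in $H$, such that $\dim X^H<\infty=\dim X^K$.
\item[$iii)$] $G$ is solvable: $\dim X^G<\infty$.
\end{itemize}
\end{corollary}
\begin{proof}
We show that each condition is equivalent to nondegeneracy. In cases $i)$ and $ii)$, conditions $(D_1)$ and $(D_2)$ always hold, which proves $ii)$. In case $i)$, admissibility implies nondegeneracy by Proposition \ref{link}. Conversely, if $(D_3)$ fails for $K\subset H$, then $H/K\cong\mathbb Z_p$ acts freely on $V^K\setminus\{0\}\ne\emptyset$. Restricting maps to $K$-fixed points and applying the Borsuk--Ulam theorem for free $\mathbb Z_p$-actions shows that $V$ is admissible.

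For $iii)$, note that any action with $G\in\F$ is degenerate. Conversely, if the action is degenerate, then $\F=\F(V)$ for some $V$, as in Corollary \ref{blocks}. The image of $G$ in $O(V)$ is a solvable compact Lie group. So there is a subnormal series from the kernel of $V$, which belongs to $\F$, up to $G$, whose factors are circles or have prime order. Membership in $\F$ passes through a factor of prime order by $(D_3)$. It also passes through a circle factor $H/K$, because a subgroup of large prime order of this circle has the same fixed vectors in $V^K$ as the whole circle. Hence $G\in\F$.
\end{proof}

\begin{example}
Solvability cannot be omitted in $iii)$.
\begin{itemize}
\item[$1)$] Let $G$ be finite and not solvable, and let $P\ne1$ be the last term of its derived series. Let $V$ be the orthogonal complement of $\R[G/P]$ in $\R[G]$, and let $X=\ell^2(\mathbb N,V)$. Then $X^G=0$ and $\F=\{H:P\not\subset H\}$. Since $P$ is perfect, $(D_3)$ holds. So the Fountain Theorem fails, even for smooth functionals.
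\item[$2)$] Let $G=SO(3)$ act by rotations on $X=H^1(S^2)$, decomposed into spherical harmonics. Here $X^G$ consists of the constants and $\F$ of all proper subgroups. Each of these is conjugate to a subgroup of $O(2)$, of the octahedral group or of the icosahedral group. As $SO(3)$ is connected, $(D_3)$ holds too. The action is degenerate, and both Fountain Theorems fail.
\end{itemize}
\end{example}

\subsection{A logarithmic equation with a concave term}
As an illustration of Theorems \ref{Fountain} and \ref{Dual}, consider
\[
-\Delta u+u=u\log u^2+\lambda\,\omega(x)|u|^{q-2}u,\qquad u\in H^1(\R^N),\leqno{(P)}
\]
where $N\ge2$, $1<q<2$, and $\omega\in L^{2/(2-q)}(\R^N)$ is positive and radial. In \cite[Section 4.2]{ABS}, solutions with energy tending to $0$ are obtained for small $\lambda$ by a truncation. The dual theorem removes the restriction on $\lambda$.

Let $X=H^1_{rad}(\R^N)$, with $\|u\|^2=\int(|\nabla u|^2+2u^2)$, and put
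\[
I(u):=\frac12\|u\|^2-\frac12\int u^2\log u^2-\frac\lambda q\int\omega|u|^q.
\]
Fix $p\in(2,2+4/N)$. As in \cite{SS}, write $\frac12s^2\log s^2=F_2(s)-F_1(s)$, where $F_1,F_2$ are even $C^1$ functions vanishing at $0$, $F_1\ge0$ is convex, and $|F_2'(s)|\le C|s|^{p-1}$. Then $I\in(H_0)$, with $\Psi(u)=\int F_1(u)$. A critical point satisfies $(P)$ against radial test functions and hence, by averaging over $O(N)$, in the sense of distributions.

\begin{theorem}
For every $\lambda>0$, problem $(P)$ has two sequences $(u_k)$ and $(v_k)$ of radial solutions with $I(u_k)\to+\infty$, $I(v_k)<0$ and $I(v_k)\to0$.
\end{theorem}
\begin{proof}
For $I(u)<\infty$ and $s>0$,
\begin{equation}\label{scale}
I(su)=\frac{s^2}2\Big(\|u\|^2-\int u^2\log u^2-\|u\|_2^2\log s^2\Big)-\frac{\lambda s^q}q\int\omega|u|^q.
\end{equation}
Let $(u_n)$ be a Cerami sequence. Taking $v=su_n$ in \eqref{slope} and letting $s\to1^\pm$, we see that the derivative of $s\mapsto I(su_n)$ at $s=1$ tends to $0$. By \eqref{scale},
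\[
\frac12\|u_n\|_2^2-\lambda\Big(\frac1q-\frac12\Big)\int\omega|u_n|^q=I(u_n)+o(1).
\]
H\"older's inequality now bounds $\|u_n\|_2$. The Gagliardo--Nirenberg inequality then gives $\|u_n\|_p^p\le C\|u_n\|^{N(p-2)/2}$, with exponent less than $2$. So $\|u_n\|$ and $\Psi(u_n)$ are bounded.

Along a subsequence, $u_n\rightharpoonup u$ in $X$, $u_n\to u$ in $L^p(\R^N)$ and $\int\omega|u_n-u|^q\to0$. Also $\Psi(u)\le\liminf\Psi(u_n)$. Taking $v=u$ in \eqref{slope} gives $\limsup\|u_n\|\le\|u\|$, so $u_n\to u$. Thus $(C)_c$ holds for all $c$.

Let the $X_j$ be the lines spanned by an orthonormal basis of $X$ contained in $C_0^\infty(\R^N)$, with the antipodal action of $\mathbb Z_2$. This action is nondegenerate. By the compact embeddings just used,
\[
\beta_k:=\sup_{u\in Z_k,\ \|u\|=1}\Big(\|u\|_p+\Big(\int\omega|u|^q\Big)^{1/q}\Big)\to0,
\]
and on $Z_k$ we have
\[
I(u)\ge\frac12\|u\|^2-C(\beta_k\|u\|)^p-\frac\lambda q(\beta_k\|u\|)^q.
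\]
With $r_k=1/\beta_k$ this gives $ii)$ of Theorem \ref{Fountain}. With $\rho_k=1$ it gives $i)$ and $iii)$ of Theorem \ref{Dual} for large $k$. By \eqref{scale}, $I$ is negative on all sufficiently large and all sufficiently small spheres of $Y_k$. This supplies the remaining hypothesis of each theorem.
\end{proof}

\end{document}
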